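# The exact Hölder regularity of the integrated density of states of the Fibonacci Hamiltonian at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to multiplicative constants, the modulus of continuity of the integrated density of states of the Fibonacci Hamiltonian for every coupling $\lambda>0$. The optimal Hölder exponent is an elementary function of $\lambda$, it is attained, and it has exactly one corner, at $\lambda=\sqrt{52+22\sqrt7}$. The main step is to find the largest Lyapunov exponent among all periodic orbits of the trace map.

## 1. Introduction

Let $\varphi=(1+\sqrt5)/2$ and $\alpha=1/\varphi$. For $\lambda>0$, the Fibonacci Hamiltonian is
$$(H_{\lambda,\omega}u)(n)=u(n+1)+u(n-1)+\lambda\mathbf 1_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\,u(n).$$
Write $\Sigma_\lambda$ for its spectrum, $N_\lambda$ for its integrated density of states, and $\nu_\lambda=dN_\lambda$. Let $\gamma_\lambda$ be the supremum of the Hölder exponents of $N_\lambda$.

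The trace map $T(x,y,z)=(2xy-z,x,y)$ preserves $G=x^2+y^2+z^2-2xyz-1$, and hence the smooth surface $S_\lambda=\{G=\lambda^2/4\}$.

### Previous results

Hölder continuity of $N_\lambda$ follows from Damanik–Killip–Lenz [DKL]. Damanik and Gorodetski [DG2] proved that $\gamma_\lambda\to1/2$ from below as $\lambda\to0$, and that $\gamma_\lambda\sim 3\log\varphi/(2\log\lambda)$ as $\lambda\to\infty$. Munger [M] and Qu [Q] obtained large coupling results for other frequencies.

The strongest results I know are those of Damanik, Gorodetski and Yessen. They proved [DGY, Theorem 1.6] that for every $\lambda>0$,
$$\gamma_\lambda=\frac{\log\varphi}{\sup_{\zeta\in \mathrm{Per}(T|S_\lambda)}\mathrm{Lyap}^u(\zeta)}.$$
They deduced upper bounds on $\gamma_\lambda$ from orbits of periods 2, 4 and 6, and obtained an exact formula for sufficiently small $\lambda$. For other couplings the supremum was not evaluated.

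The 2-cycle and the 6-cycle have long been studied in physics as candidates for extremal scaling [KST, RP]. The crossing of their exponents is discussed in [N].

### New results

**Theorem 1.** *Let $\lambda_c=\sqrt{52+22\sqrt7}\approx10.498$. Then*
$$\gamma_\lambda=\begin{cases}\dfrac{2\log\varphi}{\operatorname{arcosh}\left(1+\frac12\sqrt{25+4\lambda^2}\right)},&0<\lambda\le\lambda_c,\\[3ex] \dfrac{3\log\varphi}{\operatorname{arsinh}\left(2+\frac12\lambda^2\right)},&\lambda\ge\lambda_c.\end{cases}$$
*This function is real analytic except at $\lambda_c$, where it is not differentiable. Moreover, for every $\lambda>0$ there are $c_\lambda,C_\lambda>0$ such that*
$$c_\lambda\delta^{\gamma_\lambda}\le\sup_{E\in\mathbb R}\big(N_\lambda(E+\delta)-N_\lambda(E)\big)\le C_\lambda\delta^{\gamma_\lambda}\qquad(0<\delta\le1).\tag{1}$$
*In particular, $N_\lambda$ is $\gamma$-Hölder continuous if and only if $\gamma\le\gamma_\lambda$.*

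What is new is the formula outside the small coupling regime, the transition at $\lambda_c$, and the estimate (1), which has no loss in the exponent.

Define $A,B>1$ and $\chi>0$ by
$$A+A^{-1}=2+\sqrt{25+4\lambda^2},\qquad B-B^{-1}=4+\lambda^2,\qquad \chi=\max\{\tfrac12\log A,\tfrac13\log B\}.$$

**Theorem 2.** *For every $\lambda>0$, if $\zeta\in S_\lambda$ and $T^n\zeta=\zeta$, then the unstable multiplier of $T^n$ at $\zeta$ has modulus at most $e^{n\chi}$. Equality holds for an orbit of period 2 if $\lambda\le\lambda_c$, and for an orbit of period 6 if $\lambda\ge\lambda_c$.*

To prove Theorem 2 we encode each periodic orbit as a chain of angles. The encoding is found at large coupling and continued to all couplings, in the spirit of Aubry's anti-integrable limit. In these coordinates the linearized dynamics is a three-term recurrence whose coefficients obey monotone bounds. We estimate its growth with explicit telescoping factors, which play the role of sub-actions in ergodic optimization.

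### Results used

Besides standard hyperbolic dynamics and Floquet theory, we use the following facts. Let $F_0=F_1=1$ and $F_{k+1}=F_k+F_{k-1}$. Let $V_k$ be the word of potential values at the sites $1,\dots,F_k$ for $\omega=0$, and let $x_k(E)$ be half the trace of its transfer matrix. Put $L(E)=((E-\lambda)/2,E/2,1)\in S_\lambda$.

* **(F1)** [S] For $k\ge2$ we have $V_{k+1}=V_kV_{k-1}$ and $T^kL(E)=(x_{k+1}(E),x_k(E),x_{k-1}(E))$. The forward orbits of the points of $L(\Sigma_\lambda)$ are uniformly bounded.
* **(F2)** [Cas, DG1, Can] For every $\lambda>0$, the set $\Lambda_\lambda\subset S_\lambda$ of points with bounded full orbit is a compact, locally maximal, transitive hyperbolic set.
* **(F3)** [DGY, Theorem 1.5] For every $\lambda>0$, the line $L(\mathbb R)$ meets the stable manifolds of $\Lambda_\lambda$ transversally.
* **(F4)** [H] The normalized Dirichlet eigenvalue counting measures converge to the atomless measure $\nu_\lambda$ for every $\omega$.

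## 2. Two periodic orbits

Set
$$\kappa=\lambda/2,\qquad r=(1+\kappa^2)^{-1/2},\qquad D=4+\lambda^2=4/r^2.$$
Define $J>2$ and $v\in(0,1)$ by $\lambda^2=(J-2)(J+3)$ and $J=v+1/v$. Then
$$D=(J+2)(J-1),\qquad A+A^{-1}=2J+3.$$
We identify orbits of $T$ with sequences satisfying $x_{j+2}+x_{j-1}=2x_jx_{j+1}$.

**The orbit $O_2$.** The sequence alternating between $s=(1+v)/2$ and $s'=(1+1/v)/2$ is an orbit in $S_\lambda$, because $s+s'=2ss'=(J+2)/2$. On $\mathbb R^3$, the matrix $DT^2$ at this orbit has determinant 1 and trace $4ss'+2s+2s'=2J+4$. Removing the eigenvalue 1 that comes from $G$ leaves the multipliers $A^{\pm1}$.

**The orbit $O_6$.** This is the sequence $0,0,a,0,0,-a,\dots$ with $a=1/r$. Use the two vanishing entries as local coordinates. The derivative of $T^3$ is then alternately $M(a)$ and $M(-a)$, where
$$M(a)=\begin{pmatrix}-1&2a\\-2a&4a^2-1\end{pmatrix}.$$
Their product has determinant 1 and trace $16a^4+2=D^2+2$. So the multipliers of $T^6$ are $B^{\pm2}$.

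To compare the two orbits, note that
$$A^{3/2}-A^{-3/2}=2(J+2)\sqrt{2J+1},\qquad B-B^{-1}=(J+2)(J-1).\tag{2}$$
Thus $\frac12\log A-\frac13\log B$ has the sign of $2\sqrt{2J+1}-(J-1)$. Its only zero is simple and lies at $J=5+2\sqrt7$, that is, at $\lambda=\lambda_c$.

This proves the equality statements in Theorem 2. It also shows that $\log\varphi/\chi$ is the function displayed in Theorem 1, and that this function has a corner at $\lambda_c$.

## 3. Angle coordinates

For $|\eta|,|\xi|<\pi/2$ define
$$R(\eta)=\frac{\cos\eta}{\sqrt{\kappa^2+\cos^2\eta}},\qquad g(\eta,\xi)=\arcsin\big(R(\eta)\sin\xi\big),\qquad Q=\sqrt{\kappa^2+\cos^2\eta\cos^2\xi}.$$
The function $g$ is even in $\eta$ and odd in $\xi$. Direct calculation gives
$$\tan g=\frac{\cos\eta\sin\xi}{Q},\qquad w:=\partial_\xi g=\frac{\cos\eta\cos\xi}{Q},\qquad h:=-\partial_\eta g=\frac{\kappa^2\sin\eta\sin\xi}{(\kappa^2+\cos^2\eta)Q}.\tag{3}$$
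We have $R\le r$ and $0<w\le r$, so $|g(\eta,\xi)|\le r|\xi|$. As $|\eta|$ or $|\xi|$ increases, $w$ decreases and $|h|$ does not decrease.

A *marking* is an increasing sequence of integers $(n_k)_{k\in\mathbb Z}$ with gaps 1 or 2 and no two consecutive gaps equal to 1. We call the indices $k$ *sites*.

The edge $(k,k+1)$ is *long* if $n_{k+1}-n_k=2$, and *short* otherwise. Put $\varepsilon_k=1$ for a long edge and $\varepsilon_k=-1$ for a short one.

The long edges separate the sites into *blocks*. A block is either a *single* site or a *pair* of sites joined by a short edge. Put $m_k=3$ at single sites and $m_k=2$ at paired sites.

**Lemma 3.** *Let $\lambda>0$ and let $(x_j)$ be an $n$-periodic orbit in $S_\lambda$. There are a marking invariant under translation by $n$, and periodic signs $\sigma_k$, such that $x_{n_k}=\sin\eta_k$ with $|\eta_k|<\pi/2$ and*
$$m_k\eta_k-\sigma_{k-1}g(\eta_k,\eta_{k-1})-\varepsilon_k\sigma_k\,g(\eta_k,\eta_{k+1})=c_k.\tag{4}$$
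*Here $c_k=\pm\pi/2$ at single sites and $c_k=0$ at paired sites. The angles $(\eta_k,\eta_{k+1})$ are local coordinates on $S_\lambda$, and any finitely many of the equations (4) also hold for all sufficiently close orbits in $S_\lambda$.*

*Proof.* **Step 1: a congruence.** Take any orbit in $S_\lambda$ and any marking with $|x_{n_k}|<1$. The triple $(x_{n_k},x_{n_k+1},x_{n_k+2})$ contains the entries $x_{n_k}$ and $x_{n_{k+1}}$. Let $z_k$ be its remaining entry minus $x_{n_k}x_{n_{k+1}}$. The equation of $S_\lambda$ reads
$$z_k^2=\kappa^2+\cos^2\eta_k\cos^2\eta_{k+1}>0.$$
Hence $(\eta_k,\eta_{k+1})$ are local coordinates. Put $\sigma_k=\operatorname{sgn}z_k$.

Fix $j=n_k$ and put $\theta=\pi/2-\eta_k$. The numbers $(y_0,y_1,y_2,y_3)=(x_{j-2},x_{j-1},x_{j+1},x_{j+2})$ satisfy
$$y_{i+1}+y_{i-1}=2y_i\cos\theta,\qquad y_0^2+y_1^2-2y_0y_1\cos\theta=\kappa^2+\cos^2\eta_k.$$
Therefore $y_i=\sin\psi_i/R(\eta_k)$ with $\psi_i=\psi_0+i\theta$, and
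$$y_{i\pm1}-x_jy_i=\pm\sin\theta\cos\psi_i/R(\eta_k).$$

The preceding marked entry is $y_0$ if the left edge is long, and $y_1$ if it is short. In both cases the last identity shows that the corresponding $\cos\psi_i$ has sign $\sigma_{k-1}$. So this $\psi_i$ is congruent to $\sigma_{k-1}g(\eta_k,\eta_{k-1})$ modulo $\pi$.

The next marked entry is $y_3$ if the right edge is long, and $y_2$ if it is short. The corresponding cosine has sign $-\varepsilon_k\sigma_k$, so its phase is congruent to $-\varepsilon_k\sigma_kg(\eta_k,\eta_{k+1})$.

The two phases differ by $m_k\theta$. Hence (4) holds with some $c_k\in m_k\pi/2+\pi\mathbb Z$. By continuity, $c_k$ and $\sigma_k$ are locally constant as the orbit and $\lambda$ vary.

**Step 2: continuation in $\lambda$.** A bounded orbit cannot have $|x_j|,|x_{j+1}|\ge1$. Indeed, in that case $x_{j+2}$ and $x_{j-1}$ equal $x_jx_{j+1}\pm z$ with $|z|\ge\kappa$. Reversing time if necessary, we get $|x_{j+2}|\ge|x_jx_{j+1}|+\kappa$. Then
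$$|x_{j+3}|\ge 2|x_{j+1}x_{j+2}|-|x_j|\ge|x_{j+1}x_{j+2}|+\kappa,$$
and by induction the orbit is unbounded.

The equation of $S_\lambda$ now gives $|x_j|\le1+\sqrt{1+\kappa^2}$ on bounded orbits. So the projection
$$\{(\lambda,\zeta):\lambda>0,\ \zeta\in S_\lambda,\ T^n\zeta=\zeta\}\to(0,\infty)$$
is proper. By (F2) and the implicit function theorem it is a local homeomorphism, hence a covering. Our orbit therefore belongs to a continuous family of $n$-periodic orbits indexed by $\lambda\in(0,\infty)$.

**Step 3: the marking.** At $\lambda=5$, mark all $j$ with $|x_j|<1$. Three consecutive marked integers would give $1+\kappa^2<5$, which is false. Together with Step 2, this shows that we have a marking. By (3),
$$|g(\eta,\xi)|\le(\pi/2-|\eta|)/\kappa.\tag{5}$$
At $\lambda=5$ this gives $|c_k|<m_k\pi/2$, so $c_k$ has the stated values.

Keep this marking as $\lambda$ varies. Consider the maximal open interval around 5 on which all marked entries lie in $(-1,1)$. The numbers $c_k$ are constant there. At an endpoint in $(0,\infty)$, some $|\eta_k|$ would tend to $\pi/2$. Then (4) and (5) would give $|c_k|=m_k\pi/2$, a contradiction. So the interval is $(0,\infty)$. ∎

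## 4. A priori bounds

Fix a periodic orbit, encoded as in Lemma 3. Recall that $s=(1+v)/2$, and put
$$\eta_*=\arcsin s,\qquad \Theta=\arcsin(rs),\qquad \tau=\tan^2\Theta.$$
Since $r^2s^2=v/(J-1)$, we have
$$\tau=\frac{v^2}{1-v}\le\frac1{(J-2)(J+1)},\qquad \kappa^2\tau=\frac{1+2v-2v^2-v^3}{4}\le\frac38,\qquad \kappa^2\tau^2=\frac{v^2(1+3v+v^2)}4\le\frac54.\tag{6}$$

**Lemma 4.** *All angles satisfy $|\eta_k|\le\eta_*$. If there are no single sites, all angles vanish. If $a\ge a'$ are the absolute values of the angles of a pair, then*
$$a+a'\le\Theta<\pi/2,\qquad a\le2\Theta/3.$$

*Proof.* The function $f(\eta)=3\eta-2g(\eta,\eta)$ vanishes at 0, and $f'=3-2w+2h>0$. For $O_2$ we have $s'>1$, so all sites are single, with $\eta_k=\eta_*$ and $\sigma_k=1$. Hence $f(\eta_*)=\pi/2$.

Let $b=\max_k|\eta_k|$. If the maximum is attained at a paired site, (4) gives $2b\le2rb$, so $b=0$. Otherwise (4) gives $f(b)\le\pi/2$, so $b\le\eta_*$. It follows that every $g$-term in (4) has modulus at most $\Theta$.

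For a pair, put $y=g(a,a')$ and $y'=g(a',a)$. By (3), $0\le y\le y'$. Multiply each of the two equations (4) by the sign of its angle. Since $\varepsilon=-1$ on the short edge, there is $e\in\{\pm1\}$ with
$$2a\le\Theta+ey,\qquad 2a'\le\Theta-ey'.$$
If $e=-1$, then $a+a'\le2a\le\Theta$. If $e=1$, adding the inequalities gives $a+a'\le\Theta$. Finally, $2a\le\Theta+a'\le2\Theta-a$. ∎

Put $H(\eta,\xi)=\kappa|\sin\eta\sin\xi|/(\kappa^2+\cos^2\eta)$. Since $|h|=H\kappa/Q$ and $(\kappa/Q)^2+w^2=1$,
$$|h|+w\le\sqrt{1+H^2},\qquad |h|\le H\le\min\{\tfrac12,r\}\,|\tan\eta\sin\xi|.\tag{7}$$
Since $Q\ge\cos\xi\sqrt{\kappa^2+\cos^2\eta}$,
$$|h|\le R(1-R^2)|\tan\eta\tan\xi|\le0.385\,|\tan\eta\tan\xi|.\tag{8}$$
Since $\kappa/(\kappa^2+\frac12)\le r$,
$$|h|\le r|\sin\eta\sin\xi|\qquad\text{if }|\eta|\le\pi/4.\tag{9}$$

The linearization of (4) is
$$d_ku_k=\sigma_{k-1}w_{k-1}u_{k-1}+\varepsilon_k\sigma_kw_ku_{k+1},\tag{10}$$
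where
$$w_k=w(\eta_k,\eta_{k+1}),\qquad d_k=m_k+\sigma_{k-1}h(\eta_k,\eta_{k-1})+\varepsilon_k\sigma_kh(\eta_k,\eta_{k+1}).$$

**Lemma 5.** *At a single site, $d_k\ge w_{k-1}+w_k$. For a pair $(k,k+1)$, we have $d_k\ge w_{k-1}+\frac14$ and $d_{k+1}\ge w_{k+1}+\frac14$.*

*Proof.* By Lemma 4 and (6), $H\le H(\eta_*,\eta_*)=\kappa\tau\le\sqrt5/2$. So $|h|+w\le3/2$ on every edge, which proves the first claim.

At a paired site $|\tan\eta|\le\sqrt3$, so (7) gives $|h|+w\le\sqrt7/2$ for its long edge. On the short edge $\tan a\tan a'\le1$, so $|h|\le0.385$. Finally, $2-\sqrt7/2-0.385>1/4$. ∎

## 5. Proof of Theorem 2

Suppose that one period contains $n_1$ singles and $n_2$ pairs, so that $n=2n_1+3n_2$. Let $\mu$ be the modulus of the unstable multiplier of $T^n$.

### 5.1. A product bound

We first construct a positive periodic solution of
$$p_k=d_k-\varepsilon_{k-1}w_{k-1}^2/p_{k-1}.$$
On a long edge write $q_k=w_k^2/p_k$. Suppose a block starts at $k$ and receives a value $q_{k-1}\in[0,w_{k-1}]$. Lemma 5 gives the following.

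* For a single, $p_k=d_k-q_{k-1}\ge w_k$. So $q_k\in[0,w_k]$.
* For a pair, $p_k\ge1/4$ and $p_{k+1}\ge d_{k+1}\ge w_{k+1}$. So $q_{k+1}\in[0,w_{k+1}]$. Moreover,
$$p_kp_{k+1}=p_kd_{k+1}+w_k^2\ge\tfrac14w_{k+1}^2+w_k^2\ge w_kw_{k+1}.$$

Going once around the period gives a continuous self-map of a compact interval. A fixed point yields the required solution.

Now $u_{k+1}=\varepsilon_k\sigma_k(p_k/w_k)u_k$ solves (10). By Lemma 3, the monodromy of (10) is the derivative of $T^n|S_\lambda$ in angle coordinates. It thus has an eigenvalue of modulus $\prod p_k/w_k\ge1$, where the product is over one period. Hence $\mu=\prod p_k/w_k$.

Put $W(\eta)=1/w(\eta,\eta)=\sqrt{1+\kappa^2\sec^4\eta}$. By Cauchy–Schwarz,
$$w(\eta,\xi)^{-2}=1+\kappa^2\sec^2\eta\sec^2\xi\le W(\eta)W(\xi).$$
Therefore $\mu\le\prod p_kW(\eta_k)$.

Assign periodically a number in $(0,1)$ to each long edge. For a given block, let $\beta_{\rm in},\beta_{\rm out}$ be the numbers on its incoming and outgoing edges, and let $q_{\rm in},q_{\rm out}$ be the values of $q$ there. Define its *weight* by
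$$\Omega=\frac{1-\beta_{\rm out}q_{\rm out}}{1-\beta_{\rm in}q_{\rm in}}\prod_{k\in\text{block}}p_kW(\eta_k).$$
The fractions telescope, so
$$\mu\le\prod_{\text{blocks}}\Omega.\tag{11}$$
For a pair $(k,k+1)$, the recursion gives
$$\Omega=\frac{(d_k-q_{\rm in})(d_{k+1}-\beta_{\rm out}w_{k+1}^2)+w_k^2}{1-\beta_{\rm in}q_{\rm in}}\,W(\eta_k)W(\eta_{k+1}).\tag{12}$$

### 5.2. Single sites

Let $w_*$ and $h_*$ be the values of $w$ and $h$ at $(\eta_*,\eta_*)$. Put $d_*=3+2h_*$ and $\beta=1/(w_*A)$. Applying (10) to $O_2$ gives $d_*/w_*=A+A^{-1}$. Since $A>6$,
$$d_*=\beta^{-1}+\beta w_*^2,\qquad d_*-\tfrac16<\beta^{-1}<d_*.$$

Consider a single site $k$ with $\beta_{\rm in}=\beta\le\beta_{\rm out}$. Lemma 4 gives $w_k\ge w_*$, $W(\eta_k)\le1/w_*$ and $\Delta_k:=d_*-d_k\ge0$. Therefore
$$p_k(1-\beta_{\rm out}q_{\rm out})\le d_k-q_{\rm in}-\beta w_*^2=\beta^{-1}-q_{\rm in}-\Delta_k\le\beta^{-1}(1-\beta q_{\rm in})(1-\beta\Delta_k).$$
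Hence
$$\Omega\le Ae^{-\beta\Delta_k}\le A.\tag{13}$$

### 5.3. The range $J\le9.62$

Assign $\beta$ to every long edge. We show that each pair has weight less than $A^{3/2}$. Then (11) and (13) give $\mu\le A^{n/2}\le e^{n\chi}$.

For the two sites $j$ of a pair $(k,k+1)$, put
$$\bar d_j=2+|h(\eta_j,\eta_{j-1})|+|h(\eta_j,\eta_{j+1})|\le d_*-1,\qquad K=\bar d_k\bar d_{k+1}+r^2.$$
Then $K/\bar d_{k+1}\le d_*-\frac12<\beta^{-1}$. So the numerator in (12) is at most $K-q_{\rm in}\bar d_{k+1}\le K(1-\beta q_{\rm in})$.

Let $t=\tan a$ and $t'=\tan a'$, with $a,a'$ as in Lemma 4. That lemma and the convexity of $\tan$ give
$$t\le\sqrt3,\qquad t'\le1,\qquad tt'\le1,\qquad t+t'\le\sqrt\tau,\qquad t'\le t\le\tfrac23\sqrt\tau.$$
In particular $t^2+t'^2\le5\tau/9$. Since $W^2=D/4+\kappa^2\tan^2\eta\,(2+\tan^2\eta)$, the arithmetic–geometric mean inequality and (6) give
$$W(\eta_k)W(\eta_{k+1})\le\frac D4+\frac52\kappa^2(t^2+t'^2)\le\frac D4+\frac{25}{48}.$$
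Thus $\Omega\le K(D/4+25/48)$. By (2), it suffices to prove
$$K<\Phi(J):=\frac{8\sqrt{2J+1}}{J-1+\frac{25}{12(J+2)}}.$$

From (7) and (8) we get two bounds on $K$. First,
$$K\le\left(2+\tfrac{\sqrt3}2+0.385\right)\left(2+\tfrac12+0.385\right)+1<10.4.$$
Second, $\bar d_k+\bar d_{k+1}\le4+rs(t+t')+0.77\,tt'\le4+1.2\,\tau$, because $rs\le\sqrt\tau$. By (6), this gives
$$K\le K_0(J):=\left(2+\frac{0.6}{(J-2)(J+1)}\right)^2+\frac4{(J+2)(J-1)}.$$

The function $K_0$ is decreasing. So is $\Phi$, because the logarithmic derivative of its denominator exceeds $0.8/J>1/(2J+1)$. It is therefore enough to compare values at endpoints:

| Range of $J$ | Upper bound for $K$ | Lower bound for $\Phi$ |
|---|---|---|
| $(2,\,2.3]$ | $10.4$ | $\Phi(2.3)>10.6$ |
| $[2.3,\,3]$ | $K_0(2.3)<7.6$ | $\Phi(3)>8.7$ |
| $[3,\,6]$ | $K_0(3)<5.1$ | $\Phi(6)>5.4$ |
| $[6,\,9]$ | $K_0(6)<4.2$ | $\Phi(9)>4.25$ |
| $[9,\,9.62]$ | $K_0(9)<4.08$ | $\Phi(9.62)>4.09$ |

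This proves Theorem 2 for $J\le9.62$.

### 5.4. The range $J\ge9.62$

We prove that $\mu\le A^{n_1}B^{n_2}$, which implies $\mu\le e^{n\chi}$. A run of consecutive pairs may exceed its share of this bound by a factor $e^{O(r^2)}$. We will see that the neighbouring singles save a factor $e^{-cr}$, which compensates for this.

In this range
$$r<\tfrac15,\qquad \tfrac12<s<\tfrac59,\qquad \Theta\le1.01\,rs.$$
In particular $\eta_*<\pi/4$, so (9) applies at every site.

Put $\tilde q=2/(B+1)$ and $\tilde\beta=\tilde q/r^2$. Since $D<B<D+1$, we have $\beta<0.36<\tilde\beta<\frac12$. The relation $B-B^{-1}=4/r^2$ gives, for all $q$,
$$(2-q)(2-\tilde q)+r^2=r^2B(1-\tilde\beta q),\qquad \frac{\tilde q}{2-\tilde q}=\frac1B<\frac{r^2}4.\tag{14}$$

Assign $\beta$ to each long edge entering a single, and $\tilde\beta$ to each long edge entering a pair. Then (13) holds for all singles.

If there are no singles, all angles vanish, and (12) and (14) give $\Omega=B$ for every pair. So assume that singles occur.

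**Angles in a run.** Consider a maximal run of consecutive pairs. Number its sites $1,\dots,m$, so that $m\ge2$ is even and the sites $0$ and $m+1$ are single. Put
$$\rho=\frac{r}{1+\sqrt{1-r^2}}\le0.506\,r,\qquad b_j=1.01\,s\,(\rho^j+\rho^{m+1-j}).$$
Then $2b_j=r(b_{j-1}+b_{j+1})$.

Let $a_j=|\eta_j|$ for $1\le j\le m$, and $a_0=a_{m+1}=1.01\,s$. By (4) and the bounds $|g(\eta,\xi)|\le r|\xi|$ and $|g|\le\Theta$, we have $2a_j\le r(a_{j-1}+a_{j+1})$. Since $r<1$, the difference $a_j-b_j$ cannot have a positive maximum. Thus $|\eta_j|\le b_j$ for $1\le j\le m$, and $|\sin\eta_j|\le b_j$ for $0\le j\le m+1$.

For $1\le j\le m$, (9) and the convexity of $j\mapsto b_j$ now give
$$|d_j-2|\le rb_j(b_{j-1}+b_{j+1})=2b_j^2,\qquad b_j\le b_1\le0.113\,s<0.063.\tag{15}$$
Using $m\rho^{m-1}\le2\rho$, we also get
$$\sum_{j=1}^mb_j^2\le2(1.01\,s\rho)^2\left(\frac1{1-\rho^2}+2\rho\right)\le0.64\,r^2s^2.\tag{16}$$

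**The weight of a run.** For a pair $(j,j+1)$ in the run, put $\theta_j=b_{j+1}^2+b_{j+2}^2$ if it is not the last pair, and $\theta_j=1$ if it is. Since $w(\eta,\xi)^2\ge r^2\cos^2\eta\cos^2\xi$, in both cases
$$\beta_{\rm out}w_{j+1}^2\ge\tilde q(1-\theta_j).$$
Both $q_{\rm in}$ and $\tilde q$ are at most $1/5$. So (14) and (15) give
$$0<d_j-q_{\rm in}\le(2-q_{\rm in})(1+1.12\,b_j^2),$$
$$d_{j+1}-\beta_{\rm out}w_{j+1}^2\le(2-\tilde q)(1+1.12\,b_{j+1}^2+\theta_j/B).$$
Also $w_j\le r$, and $W(\eta_i)\le r^{-1}\sec^2\eta_i\le r^{-1}e^{1.01b_i^2}$ for $1\le i\le m$. Substituting in (12) and using (14), we find
$$\Omega\le B\exp\left(2.13\,(b_j^2+b_{j+1}^2)+\theta_j/B\right).$$
We have $1/B<0.01$ and $1/B<r^2s^2$. By (16), the product of the weights in the run is at most
$$B^{m/2}\exp\Big(2.14\sum_{j=1}^m b_j^2+r^2s^2\Big)\le B^{m/2}e^{2.4\,r^2s^2}\le B^{m/2}e^{0.48\,rs^2}.\tag{17}$$

**The saving at the ends.** By (3) and (9), $(1-r^2)rs^2\le h_*\le rs^2$. Thus $h_*\ge0.96\,rs^2$ and $\beta>1/d_*>1/3.13$. At a single site,
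$$\Delta_k\ge\sum_{i=k\pm1}\big(h_*-|h(\eta_k,\eta_i)|\big),$$
and both terms are nonnegative.

If the neighbour $i$ is paired, then (9) and (15) give $|h(\eta_k,\eta_i)|\le0.113\,rs^2$. So each edge between a single and a pair contributes at least $0.84\,rs^2/3.13>0.26\,rs^2$ to $\sum_k\beta\Delta_k$.

There are two such edges per run. If a period contains $\ell\ge0$ runs, then (11), (13) and (17) give
$$\mu\le A^{n_1}B^{n_2}e^{(0.48-0.52)\,rs^2\ell}\le A^{n_1}B^{n_2}.$$
This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

The value of $\gamma_\lambda$ already follows from Theorem 2 and [DGY, Theorem 1.6]. We prove the stronger statement (1) directly, with the exponent $\gamma=\log\varphi/\chi$. Constants may depend on $\lambda$.

### 6.1. Counting zeros

Let $Z_k(I)$ be the number of zeros of the polynomial $x_k(E)$ in an interval $I$.

**Lemma 6.** *For $k\ge4$ and every interval $I$,*
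$$\left|\nu_\lambda(I)-\varphi^{-k}Z_k(I)-\varphi^{-k-1}Z_{k-1}(I)\right|\le7\varphi^{-k}.$$

*Proof.* The zeros of $x_k$ are simple, and they are the eigenvalues of the Floquet matrix of $V_k$ with boundary phase $\pi/2$. For $n>k$, the word $V_n$ is a concatenation of $F_{n-k}$ copies of $V_k$ and $F_{n-k-1}$ copies of $V_{k-1}$.

The Dirichlet matrix of $V_n$ differs from the direct sum of the corresponding Floquet matrices by a Hermitian matrix of rank at most $4(F_{n-k}+F_{n-k-1})$. Their eigenvalue counts in $I$ differ by at most this rank. Divide by $F_n$, let $n\to\infty$, and use (F4) and $4(1+1/\varphi)<7$. ∎

### 6.2. The upper bound

Let $X$ be the closure of $\bigcup_{n\ge0}T^nL(\Sigma_\lambda)$. By (F1), it is compact and forward invariant.

**Lemma 7.** *The derivative in $\mathbb R^3$ satisfies $\|DT^n(\zeta)\|\le Ce^{n\chi}$ for all $\zeta\in X$ and $n\ge0$.*

*Proof.* First let $\zeta\in\Lambda_\lambda$. By (F2) and shadowing, its orbit segment of length $n$ is closely shadowed by a periodic orbit with a period in $[n,n+n_0]$, where $n_0$ is independent of $\zeta$ and $n$. Bounded distortion and Theorem 2 give $\|DT^n|_{E^u(\zeta)}\|\le Ce^{n\chi}$. By uniform hyperbolicity, the same bound holds on the whole tangent plane of $S_\lambda$.

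For the normal field $Y=\nabla G/|\nabla G|^2$, the invariance of $G$ shows that $DT(\zeta)Y(\zeta)-Y(T\zeta)$ is tangent to $S_\lambda$. This vector is bounded on $\Lambda_\lambda$. Iterating and summing a geometric series gives $|DT^nY|\le Ce^{n\chi}$. This proves the bound on $\Lambda_\lambda$.

Next, $\bigcap_{n\ge0}T^nX\subset\Lambda_\lambda$. So after a fixed number of steps, all orbits from $X$ stay in a small neighbourhood of $\Lambda_\lambda$. By local maximality they then lie on local stable manifolds. Hence for each $\zeta\in X$ there is $\zeta'\in\Lambda_\lambda$ with $|T^n\zeta-T^n\zeta'|\le C\vartheta^n$, where $C$ and $\vartheta<1$ are uniform.

By variation of constants, $M_n=e^{-n\chi}\|DT^n(\zeta)\|$ satisfies $M_n\le C+C\sum_{j<n}\vartheta^jM_j$. The discrete Gronwall inequality bounds $M_n$ uniformly. ∎

Let $\zeta\in X$, $\zeta'\in\mathbb R^3$ and $e_n=|T^n\zeta'-T^n\zeta|$. Since $T$ is quadratic, Lemma 7 gives
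$$e_n\le Ce^{n\chi}e_0+C\sum_{j<n}e^{(n-1-j)\chi}e_j^2.$$
By induction, there is $c_0>0$ such that $e_0\le c_0e^{-k\chi}$ implies $e_n\le2Ce^{n\chi}e_0<\frac12$ for all $n\le k$.

Now let $I$ be a short interval. We may assume that it meets $\Sigma_\lambda$, since otherwise $\nu_\lambda(I)=0$. Take the largest $k$ with $|I|\le c_0e^{-k\chi}$. By (F1) and the preceding estimate, any two values of $x_k$ on $I$ differ by less than 1, and the same holds for $x_{k-1}$.

By Floquet theory, between any two zeros of $x_k$ there is a point where $|x_k|\ge1$. So $Z_k(I)\le1$, and likewise $Z_{k-1}(I)\le1$. Lemma 6 gives
$$\nu_\lambda(I)\le9\varphi^{-k}\le C|I|^{\gamma}.$$
Longer intervals are covered by increasing $C$. This is the upper bound in (1).

### 6.3. The lower bound

Let $O\in\{O_2,O_6\}$ have Lyapunov exponent $\chi$, and let $P$ be its period. The set $W^s(O)\cap\Lambda_\lambda$ is dense in $\Lambda_\lambda$. By (F3) and the continuity of stable manifolds, $L(\mathbb R)$ therefore crosses $W^s(\zeta)$ transversally for some $\zeta\in O$.

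Let $\Gamma$ be a small arc of $W^u(\zeta)$ around $\zeta$. By Hartman's theorem, the planar saddle $\zeta$ of $T^P$ is $C^1$-linearizable. In linearizing coordinates, an iterate of the line contains a graph over the unstable axis, and this axis is expanded by $e^{P\chi}$. So there are intervals $I_j$ with
$$|I_j|\le Ce^{-jP\chi}$$
such that the arcs $T^{jP}L(I_j)$, suitably parametrized, converge uniformly to $\Gamma$.

At each point of $O_6$ two coordinates vanish, and these two are local coordinates on $S_\lambda$. So one of them changes sign along the local unstable manifold of that point.

By (F2), $\Gamma$ has infinitely many transverse intersections with $W^s(O_6)$. By the inclination lemma, some iterate $T^m\Gamma$ contains 24 disjoint subarcs, on each of which some coordinate takes both signs. One fixed coordinate does so on at least 8 of them. The same is then true of $T^{jP+m}L(I_j)$ for all large $j$.

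Thus $Z_k(I_j)\ge8$ for some $k$ with $|k-jP-m|\le1$. Lemma 6 gives
$$\nu_\lambda(I_j)\ge\varphi^{-k}\ge c\,\varphi^{-jP}.$$
For small $\delta$, choose the least $j$ with $Ce^{-jP\chi}\le\delta$. Then $|I_j|\le\delta$ and $\nu_\lambda(I_j)\ge c'\delta^\gamma$. The remaining $\delta\le1$ are covered by monotonicity, after decreasing $c'$.

This proves (1) and shows that $\gamma_\lambda=\log\varphi/\chi$. The explicit formula and the corner at $\lambda_c$ were established in Section 2. ∎
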